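\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\linit}{\lambda_{\mathrm{init}}}

\title{Approximating the LLL-distribution Without Witness Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iliopoulos proved that commutative algorithms for the Lov\'asz Local Lemma (LLL) share two guarantees of the Moser-Tardos algorithm: a bound on the expected number of times each flaw is addressed, and a bound, matching the one for the LLL-distribution, on the probability of ever visiting a given event. His proof, and its simplification by Harris, Iliopoulos and Kolmogorov, extract witnesses from an execution, bound the probability of each witness, and sum over all witnesses. Here we replace these three steps by one short induction on the set of flaws, modeled on the proof of the existential LLL. The induction builds a potential function that no step of the algorithm increases in expectation. We obtain the full theorem: for every flaw choice strategy and initial distribution, under either the cluster expansion condition or Shearer's condition, and with no slack.
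\end{abstract}

\section{Introduction}

A natural way to search for an object with no undesirable features is to start anywhere and keep making random local repairs. Formally, one has a set $\Omega$ of states and subsets $f_1,\ldots,f_m$ of $\Omega$, called \emph{flaws}. As long as the current state lies in some flaw, the algorithm picks such a flaw and \emph{addresses} it by moving to a random new state. In satisfiability, for instance, the states are the truth assignments, $f_i$ consists of those that violate the $i$-th clause, and one may address $f_i$ by redrawing the variables of that clause.

The Lov\'asz Local Lemma~\cite{EL} gives a condition on a measure $\mu$ over $\Omega$ under which a flawless state exists. Moser and Tardos~\cite{MT} showed that, for product measures, the same condition makes the above search converge quickly. Frameworks for other spaces were later developed by Achlioptas and Iliopoulos~\cite{AI}, Harvey and Vondr\'ak~\cite{HV}, and Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK}.

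One would also like to know which states the search visits. Haeupler, Saha and Srinivasan~\cite{HSS} proved that the Moser-Tardos algorithm obeys the standard upper bound on the probability of an event under the \emph{LLL-distribution}, that is, $\mu$ conditioned on the absence of all flaws. The main theorem of Iliopoulos~\cite{Ili} extends this bound, together with the Moser-Tardos bound on the running time, to the \emph{commutative} algorithms of Kolmogorov~\cite{Kol}. It rests on a witness tree lemma, proved by rearranging sets of trajectories one swap at a time. Kolmogorov~\cite{KolExt} subsequently removed an auxiliary assumption on the event.

The simplest earlier proof that we know of is due to Harris, Iliopoulos and Kolmogorov~\cite{HIK}, who observed that what matters is that the transition matrices of unrelated flaws commute. They associate a witness DAG with each step of an execution, and a well-defined matrix product with each DAG. An induction on time bounds the probability that a DAG appears in terms of its product, and a second induction bounds the total weight of all DAGs.

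Our contribution is a proof that starts from the same matrices but has no witnesses to define, estimate or count. A special case of the theorem reads as follows; the complete statement is in Section~\ref{sec:results}.

\begin{theorem}[Informal Statement]\label{thm:informal}
Consider a commutative algorithm started from $\mu$. Suppose that each flaw interacts with at most $d\ge1$ others and has charge (the algorithmic analogue of probability) at most $\frac{1}{\mathrm{e}(d+1)}$. Then each flaw is addressed at most $1/d$ times in expectation, and an event $E$ that only $D_E$ flaws can cause is visited with probability at most $\mu(E)(1+1/d)^{D_E}$.
\end{theorem}

\paragraph{The Idea of the Proof.}
Call a function $g\ge0$ on $\Omega$ \emph{superharmonic} for a flaw if addressing that flaw never increases $g$ in expectation. To bound the probability of visiting $E$, it is enough to find a function of small mean that lies above the indicator of $E$ and is superharmonic for all flaws. The indicator itself fails for at most $D_E$ flaws. We repair these one at a time, paying a factor $1+1/d$ in the mean for each.

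To repair $g$ at $f_i$, one would like to pass to $g+A_ig+A_i^2g+\cdots$, where $A_i$ is the transition matrix of $f_i$. Multiplication by $A_i$ may undo earlier repairs but, by commutativity, only at the neighbors of $f_i$. So after each multiplication we redo those repairs by induction, at a cost of $(1+1/d)^d\le \mathrm{e}$. The multiplication itself shrinks the mean by a factor $\mathrm{e}(d+1)$. The series is therefore dominated by a geometric one with ratio $1/(d+1)$, whose sum is $1+1/d$, as required.

\paragraph{Relation to Earlier Techniques.}
The passage to commuting matrices is from~\cite{HIK}, and the view of charges as matrix norms is due to Achlioptas, Iliopoulos and Sinclair~\cite{AIS}. The order of our induction and the recursion~\eqref{eq:adm} that drives it, including its verification, follow the proofs that Harvey and Vondr\'ak~\cite{HVshort} gave for the \emph{existential} cluster expansion and Shearer lemmas. Bounding a controlled random process by a superharmonic majorant or a drift function is classical~\cite{DS,Foster}. The step that we believe to be new is the construction of the majorant, Lemma~\ref{lem:major}. We bypass the witness tree lemma and do not reprove it. No result of the cited works is used without proof.

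\section{Background and Preliminaries}

We work in the setting of~\cite{Ili}, which we now recall. For $S\subseteq[m]$ we write $S+i$ for $S\cup\{i\}$, and for $x\in\mathbb{R}^m$ we write $x_S=\prod_{j\in S}x_j$.

\subsection{Algorithmic Framework}

Let $\Omega$ be finite or countable, and let $\mu$ be a probability measure on $\Omega$ with full support. Addressing $f_i$ at a state $\sigma\in f_i$ means drawing the next state from a distribution $\rho_i(\sigma,\cdot)$. We write $\sigma\xrightarrow{i}\sigma'$ if $\sigma\in f_i$ and $\rho_i(\sigma,\sigma')>0$. The algorithm $\mathcal{A}$ draws its first state from a distribution $\theta$ and then addresses one present flaw per step, until none is present. Its choice of flaw may be randomized and may depend on the whole past. The \emph{charge} of $f_i$ and the cost of the initial distribution are
\[
\gamma_i=\sup_{\sigma'\in\Omega}\frac{1}{\mu(\sigma')}\sum_{\sigma\in f_i}\mu(\sigma)\rho_i(\sigma,\sigma')
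\qquad\text{and}\qquad
\linit=\sup_{\sigma\in\Omega}\frac{\theta(\sigma)}{\mu(\sigma)}\enspace,
\]
and we take both to be finite.

We are also given an undirected \emph{causality graph}. This is a symmetric relation $\sim$ on $[m]$ such that $i\sim j$ whenever there is a transition $\sigma\xrightarrow{i}\sigma'$ with $\sigma'\in f_j$ and either $\sigma\notin f_j$ or $j=i$. Loops are not compulsory, but $i\nsim i$ is possible only if addressing $f_i$ always removes it. Let $\Gamma(i)=\{j: j\sim i\}$ and $\Gamma^+(i)=\Gamma(i)+i$. Let $\Ind(S)$ be the family of subsets of $S$ in which no two distinct elements are adjacent.

\subsection{Commutativity}

\begin{definition}[\cite{Kol}]\label{def:comm}
The algorithm is \emph{commutative} if there is an injective map that assigns to each trajectory $\sigma_1\xrightarrow{i}\sigma_2\xrightarrow{j}\sigma_3$ with $i\nsim j$ a trajectory $\sigma_1\xrightarrow{j}\sigma_2'\xrightarrow{i}\sigma_3$ with
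$\rho_i(\sigma_1,\sigma_2)\rho_j(\sigma_2,\sigma_3)=\rho_j(\sigma_1,\sigma_2')\rho_i(\sigma_2',\sigma_3)$.
\end{definition}

\subsection{LLL Criteria}

\paragraph{Cluster Expansion Condition~\cite{BFPS}.}
This holds for positive numbers $\psi_1,\ldots,\psi_m$ if
\begin{equation}\label{eq:cluster}
\gamma_i\sum_{I\in\Ind(\Gamma(i))}\psi_I\le\psi_i\qquad\text{for every } i\in[m]\enspace.
\end{equation}

\paragraph{Shearer's Condition~\cite{Shearer}.}
This holds if $q_\emptyset>0$ and $q_J\ge0$ for every $J\subseteq[m]$, where
\[
q_J=\sum_{I\in\Ind([m]):\ I\supseteq J}(-1)^{|I|-|J|}\gamma_I\enspace.
\]

\section{Statement of Results}\label{sec:results}

Let $N_i$ be the number of steps in which $\mathcal{A}$ addresses $f_i$. For $E\subseteq\Omega$, let $\Pr[E]$ be the probability that some state of the execution lies in $E$. Let $\Gamma(E)\subseteq[m]$ be any set that contains every $j$ for which there is a transition $\sigma\xrightarrow{j}\sigma'$ with $\sigma\notin E$ and $\sigma'\in E$.

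\begin{theorem}\label{thm:main}
Let $\mathcal{A}$ be commutative and suppose that~\eqref{eq:cluster} holds. Then:
\begin{enumerate}
\item $\ex[N_i]\le\linit\,\psi_i$ for every $i\in[m]$;
\item $\Pr[E]\le\linit\,\mu(E)\sum_{I\in\Ind(\Gamma(E))}\psi_I$ for every $E\subseteq\Omega$.
\end{enumerate}
If Shearer's condition holds instead, then both bounds are valid with $\psi_i=q_{\{i\}}/q_\emptyset$.
\end{theorem}

\begin{corollary}
Under either condition, the expected number of steps of $\mathcal{A}$ is at most $\linit\sum_{i}\psi_i$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of~\cite{Ili} and its Shearer version. There, $E$ is made into an extra flaw $f_{m+1}$ in such a way that the algorithm stays commutative, and the second bound is stated with the neighbors of $m+1$ as $\Gamma(E)$ and with $\gamma_{m+1}$ in place of $\mu(E)$.

This is an allowed choice of $\Gamma(E)$. Indeed, if $j\nsim m+1$ and $\sigma\xrightarrow{j}\sigma'\in E$, then swapping a trajectory $\sigma\xrightarrow{j}\sigma'\xrightarrow{m+1}\sigma''$ shows that $\sigma\in E$. Also $\mu(E)\le\gamma_{m+1}$, since $\mu(E)$ is the $\mu$-average of the quantity whose supremum is $\gamma_{m+1}$. The formulation with $\mu(E)$ and no extra flaw is Kolmogorov's~\cite[Theorem~12]{KolExt}.
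\end{remark}

\section{Proof of Main Results}\label{sec:proofs}

We state the key lemma in Section~\ref{sec:lemma}, deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:deduce}, and prove it in Section~\ref{sec:induction}.

\subsection{The Majorant Lemma}\label{sec:lemma}

By a \emph{potential} we mean a function $g:\Omega\to[0,\infty)$ with finite mean $\|g\|=\sum_\sigma\mu(\sigma)g(\sigma)$. Inequalities between potentials are pointwise. Define
\[
(A_ig)(\sigma)=\sum_{\sigma'\in\Omega}\rho_i(\sigma,\sigma')g(\sigma')\quad\text{if }\sigma\in f_i\enspace,
\qquad
(A_ig)(\sigma)=0\quad\text{if }\sigma\notin f_i\enspace.
\]
The matrix $A_i$ is nonnegative, so it preserves inequalities. Furthermore,
\begin{equation}\label{eq:facts}
\|A_ig\|\le\gamma_i\|g\|\enspace,\qquad\text{and}\qquad A_iA_j=A_jA_i\ \text{ if } i\nsim j\enspace.
\end{equation}
The first fact is the definition of $\gamma_i$, after exchanging the sums over $\sigma$ and $\sigma'$. For the second, summing over $\sigma_2$ in Definition~\ref{def:comm} and using injectivity gives $A_iA_j\le A_jA_i$ entrywise, and the reverse inequality holds by symmetry.

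For $S\subseteq[m]$, the potentials that are superharmonic outside $S$ form the set
\[
K_S=\{g:\ A_jg\le g\ \text{ for every } j\in[m]\setminus S\}\enspace.
\]
It is closed under nonnegative linear combinations, including infinite ones of finite mean.

Put $p_i=\gamma_i$ if $i\sim i$, and $p_i=\gamma_i/(1+\gamma_i)$ otherwise. Call $Z:2^{[m]}\to(0,\infty)$ \emph{admissible} if $Z(\emptyset)=1$ and
\begin{equation}\label{eq:adm}
Z(S+i)\ \ge\ Z(S)+p_i\,Z(S\cup\Gamma^+(i))\qquad\text{whenever } i\notin S\enspace.
\end{equation}

\begin{lemma}[The majorant lemma]\label{lem:major}
Let $Z$ be admissible and let $S\subseteq T\subseteq[m]$. For every $g\in K_T$ there is $h\in K_S$ with
\[
h\ge g\qquad\text{and}\qquad\|h\|\le\frac{Z(T)}{Z(S)}\,\|g\|\enspace.
\]
Given any one index $i\in T\setminus S$, we can choose $h$ so that also $h\ge g+A_ih$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:deduce}

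We first show that every admissible $Z$ satisfies
\begin{equation}\label{eq:bounds}
\ex[N_i]\le\linit\,\bigl(Z(\{i\})-1\bigr)\qquad\text{and}\qquad\Pr[E]\le\linit\,\mu(E)\,Z(\Gamma(E))\enspace.
\end{equation}
Let $\sigma_0,\sigma_1,\ldots$ be the states of the execution, with the last one repeated forever if $\mathcal{A}$ terminates. Given the past and the choice of a flaw $f_j\ni\sigma_t$, the expectation of $h(\sigma_{t+1})$ is $(A_jh)(\sigma_t)$. So, whatever the strategy, no step increases a potential $h\in K_\emptyset$ in expectation. Note also that $\ex[u(\sigma_0)]\le\linit\|u\|$ for every potential $u$.

For the first bound, apply Lemma~\ref{lem:major} to the constant $\one\in K_{\{i\}}$. We get $h\in K_\emptyset$ with $h\ge\one+A_ih$ and $\|h\|\le Z(\{i\})$. Each step that addresses $f_i$ lowers $h$ by at least $1$ in expectation. Hence, if $N_i(t)$ counts such steps among the first $t$, then $\ex[h(\sigma_t)+N_i(t)]$ is nonincreasing in $t$. Since $h\ge\one$,
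\[
\ex[N_i(t)]\le\ex[h(\sigma_0)-1]\le\linit\|h-\one\|\le\linit\,\bigl(Z(\{i\})-1\bigr)\enspace.
\]

For the second bound, note that the indicator $\one_E$ lies in $K_{\Gamma(E)}$: if $j\notin\Gamma(E)$, then $A_j\one_E$ vanishes outside $E$ and is at most $1$ on $E$. Lemma~\ref{lem:major} gives $h\in K_\emptyset$ with $h\ge\one_E$ and $\|h\|\le\mu(E)Z(\Gamma(E))$. Stopping the execution at the time $\tau$ of its first visit to $E$, we get
\[
\Pr[\tau\le t]\le\ex[h(\sigma_{\min(t,\tau)})]\le\ex[h(\sigma_0)]\le\linit\,\mu(E)\,Z(\Gamma(E))\enspace.
\]
Letting $t\to\infty$ proves~\eqref{eq:bounds}. It remains to choose $Z$.

\paragraph{Cluster Expansion Condition.}
Take $Z(S)=\sum_{I\in\Ind(S)}\psi_I$, for which~\eqref{eq:bounds} is exactly the theorem. We have $p_iZ(\Gamma^+(i))\le\psi_i$. If $i\sim i$, this is~\eqref{eq:cluster}. If $i\nsim i$, then $Z(\Gamma^+(i))=Z(\Gamma(i))+\psi_i$, so~\eqref{eq:cluster} gives $\gamma_iZ(\Gamma^+(i))\le(1+\gamma_i)\psi_i$. Thus, for $i\notin S$,
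\[
Z(S+i)-Z(S)=\psi_i\,Z(S\setminus\Gamma^+(i))\ge p_i\,Z(\Gamma^+(i))\,Z(S\setminus\Gamma^+(i))\ge p_i\,Z(S\cup\Gamma^+(i))\enspace,
\]
where the last step splits each independent set into its parts inside and outside $\Gamma^+(i)$. So $Z$ is admissible.

\paragraph{Shearer's Condition.}
Take
\begin{equation}\label{eq:ZShearer}
Z(S)=\frac{1}{q_\emptyset}\sum_{J\in\Ind(S)}q_J=\frac{1}{q_\emptyset}\sum_{I\in\Ind([m]\setminus S)}(-1)^{|I|}\gamma_I\enspace.
\end{equation}
The two sums agree because the coefficient of $\gamma_I$ in the first is $\sum_{J\subseteq I\cap S}(-1)^{|I|-|J|}$, which vanishes unless $I\cap S=\emptyset$. The first sum shows that $Z(\emptyset)=1$ and that $Z$ is nondecreasing. Splitting the second according to whether $i\in I$ gives
\begin{equation}\label{eq:rec}
Z(S)=Z(S+i)-\gamma_i\,Z(S\cup\Gamma^+(i))\qquad\text{for } i\notin S\enspace.
\end{equation}
As $p_i\le\gamma_i$, it follows that $Z$ is admissible, and~\eqref{eq:bounds} becomes
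\[
\ex[N_i]\le\linit\,\frac{q_{\{i\}}}{q_\emptyset}\qquad\text{and}\qquad
\Pr[E]\le\linit\,\mu(E)\sum_{J\in\Ind(\Gamma(E))}\frac{q_J}{q_\emptyset}\enspace.
\]
This implies the theorem by the known inequality $q_J/q_\emptyset\le\prod_{j\in J}(q_{\{j\}}/q_\emptyset)$, whose short proof we include in Appendix~\ref{app}. \qed

\subsection{Proof of Lemma~\ref{lem:major}}\label{sec:induction}

We use induction on $m-|S|$. If $T=S$, take $h=g$; this covers the base case $S=[m]$. Otherwise fix $i\in T\setminus S$ and let $R=S\cup\Gamma^+(i)$. By~\eqref{eq:adm},
\[
r:=p_i\,\frac{Z(R)}{Z(S+i)}\ \le\ 1-\frac{Z(S)}{Z(S+i)}\ <\ 1\enspace.
\]

Suppose first that $i\sim i$, so that $p_i=\gamma_i$. We construct $g_0,g_1,\ldots\in K_{S+i}$. The induction hypothesis for $S+i\subseteq T$ gives $g_0\in K_{S+i}$ with $g_0\ge g$ and $\|g_0\|\le\frac{Z(T)}{Z(S+i)}\|g\|$. Given $g_k\in K_{S+i}$, for every $j\notin R$ we have, by~\eqref{eq:facts},
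\begin{equation}\label{eq:key}
A_j(A_ig_k)=A_i(A_jg_k)\le A_ig_k\enspace.
\end{equation}
So $A_ig_k\in K_R$, and the induction hypothesis for $S+i\subseteq R$ gives $g_{k+1}\in K_{S+i}$ with
\[
g_{k+1}\ge A_ig_k\qquad\text{and}\qquad\|g_{k+1}\|\le\frac{Z(R)}{Z(S+i)}\,\|A_ig_k\|\le r\,\|g_k\|\enspace.
\]
Let $h=\sum_{k\ge0}g_k$. Then
\[
\|h\|\le\frac{\|g_0\|}{1-r}\le\frac{Z(T)}{Z(S)}\,\|g\|
\qquad\text{and}\qquad
g+A_ih\le g_0+\sum_{k\ge0}g_{k+1}=h\enspace.
\]
Since $\mu$ has full support, $h$ is finite everywhere. It lies in $K_{S+i}$ because every $g_k$ does, and $A_ih\le h$. Hence $h\in K_S$, as required.

If every flaw has a loop, as in the cluster expansion bounds of~\cite{HIK} and~\cite[Theorem~12]{KolExt}, the proof ends here.

\paragraph{Flaws Without a Loop.}
If $i\nsim i$, we carry out the same construction with $A_i$ replaced by its lazy version\footnote{The substitution $\gamma\mapsto\gamma/(1+\gamma)$ that this achieves is familiar from counting words with no two equal adjacent letters~\cite{FS}.}
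\[
Bu=\frac{A_iu+\gamma_i\,\one_{f_i}u}{1+\gamma_i}\enspace.
\]
The sets $K_S$ are unchanged, so only the following three points need checking.
\begin{enumerate}
\item \emph{If $u\in K_{S+i}$, then $Bu\in K_R$.} We have $A_iu\in K_R$ as in~\eqref{eq:key}. For $j\notin R$, the function $A_j(\one_{f_i}u)$ vanishes outside $f_i$ by causality, and on $f_i$ it is at most $A_ju\le u$. So $\one_{f_i}u\in K_R$ too.
\item \emph{$\|Bu\|\le p_i\|u\|$.} Addressing $f_i$ always removes it, so $A_iu=A_i(\one_{\Omega\setminus f_i}u)$. By~\eqref{eq:facts}, it follows that $(1+\gamma_i)\|Bu\|\le\gamma_i\|\one_{\Omega\setminus f_i}u\|+\gamma_i\|\one_{f_i}u\|=\gamma_i\|u\|$.
\item \emph{If $h\ge g+Bh$, then $h\ge g+A_ih$.} Outside $f_i$ both inequalities say $h\ge g$. On $f_i$ the first rearranges to $h\ge(1+\gamma_i)g+A_ih$. \qed
\end{enumerate}

\appendix

\section{Proof Omitted from Section~\ref{sec:proofs}}\label{app}

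The following property of Shearer's polynomials is standard (see~\cite{HV}). We use it only to weaken our Shearer bound on $\Pr[E]$ to the product form stated in~\cite{Ili}.

\begin{lemma}
Under Shearer's condition, $q_J/q_\emptyset\le\prod_{j\in J}(q_{\{j\}}/q_\emptyset)$ for every $J\in\Ind([m])$.
\end{lemma}

\begin{proof}
Let $Z$ be as in~\eqref{eq:ZShearer}. We show by induction on $m-|S|$ that
\[
\frac{Z(T\cup U)}{Z(T)}\le\frac{Z(S\cup U)}{Z(S)}\qquad\text{for all } S\subseteq T\subseteq[m]\text{ and } U\subseteq[m]\enspace.
\]
Adding the elements of $U$ one at a time, it suffices to treat $U=\{i\}$. If $i\in T$, as is always the case when $S=[m]$, the claim holds because $Z$ is nondecreasing. Otherwise~\eqref{eq:rec} and the induction hypothesis for $S+i\subseteq T+i$ give
\[
\frac{Z(T)}{Z(T+i)}=1-\gamma_i\frac{Z(T\cup\Gamma^+(i))}{Z(T+i)}\ \ge\ 1-\gamma_i\frac{Z(S\cup\Gamma^+(i))}{Z(S+i)}=\frac{Z(S)}{Z(S+i)}\enspace,
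\]
which completes the induction.

Taking $S=\emptyset$ yields $Z(T\cup U)\le Z(T)Z(U)$. By the definition of $q_J$ and the second sum in~\eqref{eq:ZShearer}, we conclude that
\[
\frac{q_J}{q_\emptyset}=\gamma_J\,Z\Bigl(\bigcup_{j\in J}\Gamma^+(j)\Bigr)\le\prod_{j\in J}\gamma_j\,Z(\Gamma^+(j))=\prod_{j\in J}\frac{q_{\{j\}}}{q_\emptyset}\enspace.\qedhere
\]
\end{proof}

\end{document}
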